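\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\ext}{{\textstyle\bigwedge}}
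\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Deninger's dynamical system and motivic cohomology]{Deninger's dynamical system and Weil-\'etale motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deninger expects the motivic cohomology of an arithmetic scheme to be the cohomology of a dynamical system with coefficients in local systems. We prove this, up to $\A^1$-localization, for a compact subsystem of the one he built from rational Witt vectors. For a smooth variety over a finite field of characteristic $p$ we obtain Weil-\'etale motivic cohomology with coefficients in $\Z[1/p](n)$, for every $n$. No localization is needed if $n\le1$. For any separated scheme of finite type over $\Z$ we obtain rational motivic cohomology, the weights being given by the Frobenius maps.
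\end{abstract}

\maketitle

\section*{Introduction}

According to Deninger \cite{D1}, an arithmetic scheme should give rise to a flow whose closed orbits correspond to its closed points. He has since constructed a candidate \cite{D2} from rational Witt vectors, extending work of Kucharczyk and Scholze on fields \cite{KS}. One of the expectations listed in \cite{D2} is that motivic cohomology should be the topological cohomology of the flow with coefficients in suitable local systems. For these spaces it fails in weight two, because the Steinberg relation does not hold in their cohomology. Both \cite{KS} and \cite{D2} single this out as a defect to be repaired.

Over a finite field, the cohomology which governs zeta values is the Weil-\'etale motivic cohomology of Lichtenbaum \cite{Lic} and Geisser \cite{Gei}. Morin \cite{Mor} observed that the Weil-\'etale topos behaves like a foliated flow. He mapped Deninger's system to it in characteristic $p$, under the hypothesis that a suitable system exists, but he did not compare the two cohomologies. In this paper we compare them in every weight. We find that the only property missing on the topological side is $\A^1$-invariance.

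In the first two sections we cut out, by one condition, a compact subspace $N(X)$ of Deninger's space. If $X$ is a variety over $\F_q$, of characteristic $p$, this gives a compact space $M_X$ with a flow, functorial in $X$ and fibred over $\R/\log(q)\Z$. Its attracting closed orbits are the closed points of $X$, with the expected lengths (cf. Proposition \ref{orbits}). Put $\Lambda=\Z[1/p]$, and let $\Lambda\{n\}$ be the local system of rank one with monodromy $q^n$ around the circle.

In the third section we prove, for $X$ smooth and every $n\in\Z$, that
$$R\Gamma(X_W,\Lambda(n))\simeq\hocolim_{m}\,R\Gamma(M_{X\times\Delta^m},\Lambda\{n\}),$$
where $\Delta^m$ is the algebraic simplex (cf. Theorem \ref{main}). The right hand side is built from the sheaf cohomology of compact spaces, without algebraic cycles or \'etale coverings. For $n\le 1$ it reduces to $R\Gamma(M_X,\Lambda\{n\})$. The known formulas for zeta values thus become statements about the flow. For instance, if $X$ is smooth and projective, then
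$$|\zeta(X,n)|=\prod_i|H^i(M_X,\Lambda\{n\})|^{(-1)^i}\qquad(n<0).$$

In the fourth section $X$ is any separated scheme of finite type over $\Z$. The Frobenius maps $F_r$, $r\ge1$, act on $N(X)$, and we write $N^\infty(X)$ for the intersection of their images. We show that
$$\bigoplus_{n\ge0}R\Gamma(X,\Q(n))\simeq\hocolim_m\,R\Gamma(N^\infty(X\times\Delta^m),\Q),$$
where $F_r$ acts on the $n$-th summand by $r^n$ (cf. Theorem \ref{arith}). A lemma on motivic complexes over $\Z$ is left to the appendix.

The use of solenoids and of Kummer theory comes from \cite{KS}, which treats finite coefficients for fields of characteristic zero containing all roots of unity. The link between rational Witt vectors and the $h$-sheaves of Suslin and Voevodsky \cite{SV} was pointed out by Deninger \cite{D3}. The sheaf $\cO^\times/(1+\cO_{<1})$ on a Berkovich space, and the fact that it has the same motive as $\cO^\times$, are taken from Scholze \cite{Sch}. That paper also contains a Berkovich analogue of Proposition \ref{overZ}.

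Our spaces fall short of Deninger's conjectural system in several ways. They are infinite dimensional, and they have closed orbits besides the attracting ones. Wild \'etale coverings may give branched coverings, so we compare cohomology and do not construct a morphism of topoi. Over $\Z$ the result is rational, and involves neither the archimedean places nor the Weil group used in \cite{FM}.

\section{Preliminaries}

\subsection{Compact spaces}\label{compact}
Compact spaces are Hausdorff, and cohomology means sheaf cohomology. We use proper base change freely. We also use \emph{continuity}: if $S=\varprojlim S_i$ is a cofiltered limit of compact spaces and $\cF$ is the colimit of the inverse images of sheaves $\cF_i$, then $H^*(S,\cF)=\varinjlim H^*(S_i,\cF_i)$. It follows that
$$H^m(\Hom(D,\mathbb{S}^1),\Z)=\ext^mD$$
for a torsion-free abelian group $D$. If $D$ is a $\Q$-vector space, then $\Hom(D,\mathbb{S}^1)$ has the cohomology of a point with finite coefficients.

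\subsection{The compact space attached to a scheme}
All schemes are quasi-compact and separated.

\begin{defn}
A \emph{leading term} on an algebraically closed field $\Omega$ is a homomorphism $P:\Omega^\times\to\C^\times$, extended by $P(0)=0$, such that
\begin{equation}\label{LT}
P(a+b)=P(a)\quad\text{whenever}\quad|P(b)|<|P(a)|.
\end{equation}
\end{defn}

The modulus $v=|P|$ is an ultrametric absolute value, possibly trivial. Indeed, if $v(a+b)>\max(v(a),v(b))$, then \eqref{LT} applied to $a+b$ and $-b$ gives a contradiction. Let $\cO_v$ be the valuation ring of $v$ and $\fm_v$ its maximal ideal. By means of $P/|P|$, leading terms of modulus $v$ correspond to characters $\Omega^\times/(1+\fm_v)\to\mathbb{S}^1$.

\begin{defn}
For a scheme $X$, let $N(X)$ be the set of isomorphism classes of triples $(x,\Omega,P)$, where $x\in X$, $\Omega$ is an algebraic closure of $\kappa(x)$, and $P$ is a leading term on $\Omega$ such that $\Spec\Omega\to X$ extends to $\Spec\cO_v$. The image of the closed point of $\Spec\cO_v$ is the \emph{centre} of the triple.
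\end{defn}

Restricting $P$ to subfields makes $N$ a functor. If $X=\Spec A$, the extension condition says that $|P|\le1$ on $A$. For a monic polynomial $g\in A[T]$ put
$$t_g(x,\Omega,P)=\sum_{g(\alpha)=0}P(\alpha),$$
the roots being taken in $\Omega$ with multiplicity. We have $|t_g|\le\deg g$. We give $N(A)=N(\Spec A)$ the coarsest topology for which all the $t_g$ are continuous.

\begin{prop}\label{topology}
The space $N(A)$ is compact, and $N(\varinjlim A_i)=\varprojlim N(A_i)$ for filtered colimits of rings.
\end{prop}

\begin{proof}
We first show that the $t_g$ separate points. The $t_{T-a}$ determine $x$ and the restriction of $P$ to $\kappa(x)$. Given $\alpha\in\Omega^\times$, choose a non-zero $c\in A/x$ such that the minimal polynomial of $c\alpha$ has coefficients in $A/x$, and lift it to a monic $g\in A[T]$. Then $t_g/(P(c)\deg g)$ is the mean of $P$ over the conjugates of $\alpha$. Suppose that $P$ and $P'$ give the same values of all the $t_g$. Then $\sum_\sigma P\circ\sigma=\sum_\sigma P'\circ\sigma$ on $K^\times$ for every finite normal subextension $K/\kappa(x)$, where $\sigma$ runs over $\Aut(K/\kappa(x))$. By independence of characters, $P$ and $P'$ are conjugate on $K$. As $\Aut(\Omega/\kappa(x))$ is compact, they are conjugate on $\Omega$.

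Next take a family $(x_i,\Omega_i,P_i)$ and an ultrafilter on its index set. Let $\Omega^*$ be the ultraproduct of the $\Omega_i$, and let $P^*=\lim P_i:\Omega^*\to\C\cup\{\infty\}$. The set $\cO$ where $P^*$ is finite is a valuation ring of $\Omega^*$, with maximal ideal $\{P^*=0\}$. Its residue field is algebraically closed. By \eqref{LT}, $P^*$ descends to a leading term on this field. Since $A$ maps to $\cO$, we obtain a point of $N(A)$. At this point $t_g$ equals $\lim t_g(x_i,\Omega_i,P_i)$, because the roots of $g$ are the reductions of the ultraproducts of its roots. So $N(A)$ is compact.

Finally, the continuous map $N(\varinjlim A_i)\to\varprojlim N(A_i)$ is injective by the first step. It is surjective by the construction of the second step, applied to an ultrafilter containing the final segments of the index set.
\end{proof}

If $X=\bigcup U_i$ is a finite affine open covering, then $N(X)=\bigcup N(U_i)$ and $N(U_i)\cap N(U_j)=N(U_i\cap U_j)$. Gluing along these closed subspaces makes $N(X)$ a compact space. The topology does not depend on the covering, and morphisms of schemes induce continuous maps. For a closed subscheme $Y$, the subspace $N(Y)$ consists of the triples with $x\in Y$. For an open subscheme $U$, the subspace $N(U)$ consists of the triples with centre in $U$; it is also closed.

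\begin{rem}
For $X$ integral and normal, the points of Deninger's space $W_{\mathrm{rat}}(X)(\C)$ are the classes of all triples with $P$ multiplicative \cite{D2}. Thus $N(X)$ is a subset of it, and the $t_g$ are rational Witt vectors viewed as functions. This subset is stable under the Frobenius maps $F_r:P\mapsto P^r$. They are continuous, since $t_g\circ F_r=t_{g'}$, where the roots of $g'$ are the $r$-th powers of those of $g$.
\end{rem}

\subsection{The $h$-topology and motivic complexes}\label{htop}
Let $S$ be $\Z$, $\Z_{(p)}$ or a perfect field. A \emph{presheaf} is a contravariant functor from $S$-schemes of finite type to the derived $\infty$-category of abelian groups. We extend it to all $S$-algebras by filtered colimits. A \emph{sheaf} is a presheaf satisfying hyperdescent for the $h$-topology. The sheaf $aE$ associated to $E$ depends only on the values of $E$ on affine schemes. We write $E_\Q=E\otimes\Q$ and
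$$\Sing E(X)=\hocolim_m E(X\times\Delta^m).$$
Let $L$ be the localization onto $\A^1$-invariant sheaves. The maps $E\to aE$ and $E\to\Sing E$ are $L$-equivalences, and $L$-equivalences are stable under colimits and tensor products. We need the following facts.

\begin{itemize}
\item[(H1)] The values $E(V)=aE(V)$ on valuation rings $V$ with algebraically closed fraction field form a conservative family of stalks for sheaves \cite{GK}. Such a ring is a filtered union of rings of the same kind and of finite rank, so these suffice.
\item[(H2)] A presheaf with values in degrees $\ge0$ is a sheaf if it satisfies fppf descent and takes abstract blow-up squares to cartesian squares \cite[Theorem 2.9]{BS}. The fppf topology is generated by quasi-finite flat coverings (EGA IV, 17.16.2).
\item[(H3)] A $\Q$-linear presheaf is a sheaf if and only if it satisfies excision for Nisnevich squares and for pseudo-Galois squares \cite[\S3.3]{CD}. These conditions involve only finite limits and invariants under finite groups. Hence $\Q$-linear sheaves are stable under colimits of presheaves, and $L=\Sing\circ a$ on $\Q$-linear presheaves. For the same reason $a$ and $L$ then commute with restriction along $\Z\to\Z_{(p)}\to\Q$, $\Z\to\F_p$ and $\F_q\to\overline{\F}_q$.
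\item[(H4)] One has $a(\Z/m)(X)=R\Gamma(X_{et},\Z/m)$ \cite[\S10]{SV}.
\end{itemize}

For $n\ge0$ let $T(n)=\Z[\Gm^{\wedge n}][-n]$, where $\Z[\Gm^{\wedge n}]$ is the usual direct summand of the free presheaf on $\Gm^n$. A map $T(n)\to E$ is a class in the corresponding summand of $H^nE(\Gm^n)$.

Let now $S=k$ be a perfect field. Let $\Lambda$ be either $\Q$ or, if $k$ is algebraic over $\F_p$, the ring $\Z[1/p]$. Put $\Lambda(n)=L(T(n)\otimes\Lambda)$. The next lemma is well known.

\begin{lem}\label{motivic}
\emph{(i)} For $X$ smooth, $\Lambda(n)(X)$ is the \'etale hypercohomology of Voevodsky's motivic complex with coefficients in $\Lambda$. We have $\Lambda(0)=a\Lambda$ and $\Lambda(1)=a(\cO^\times\otimes\Lambda)[-1]$. Moreover $\Lambda(n)_\Q=\Q(n)$, and $\Lambda(n)/\ell=\mu_\ell^{\otimes n}$ for primes $\ell\notin\Lambda^\times$.

\emph{(ii)} The space of endomorphisms of $\Lambda(n)$ is the discrete set $\Lambda$. An endomorphism is determined by its effect on the symbol $\{t_1,\dots,t_n\}$ of the coordinates of $\Gm^n$.

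\emph{(iii)} The map $T(n)_\Q[n]\to\ext^n\cO^\times_\Q$ is an $L$-equivalence.
\end{lem}

\begin{proof}
(i) Let $E$ be the $qfh$-sheaf of abelian groups associated to $\Lambda[\Gm^{\wedge n}]$. On smooth schemes it is $\Lambda_{tr}(\Gm^{\wedge n})$ by \cite[\S6]{SV}, so there $\Sing E[-n]$ is Voevodsky's complex. The \'etale hypercohomology of this complex is the restriction to smooth schemes of an $\A^1$-invariant sheaf \cite[\S5.5 and \S7.1]{CDet}. By de Jong's theorem, smooth schemes form a basis of the $h$-topology. So $a\Sing E[-n]$ is this sheaf, and it equals $\Lambda(n)$. The formulas for $\Lambda(1)$ and $\Lambda(n)/\ell$ follow from \cite[Theorems 4.1 and 10.2]{MVW}. In particular $\Lambda(n)\otimes\Q/\Z$ is a sheaf, hence so is $\Lambda(n)_\Q$, which is therefore $\Q(n)$.

(ii) The relevant summand of $\Lambda(n)(\Gm^n)[n]$ is $R\Gamma(k_{et},\Lambda)$, generated by the symbol.

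(iii) By (i), $T(n)_\Q[n]\to(\cO^\times_\Q)^{\otimes n}$ is an $L$-equivalence. By (ii), the symmetric group acts on $\Q(n)$ through the sign. So $L$ kills the other isotypic components of the tensor power.
\end{proof}

For $n<0$ and $\Lambda=\Z[1/p]$ we put, as usual, $\Lambda(n)=\bigoplus_{\ell\ne p}\Q_\ell/\Z_\ell(n)[-1]$.

\section{The dynamical system in positive characteristic}

In this section and the next, $k=\F_q$ has characteristic $p$, and $\Lambda=\Z[1/p]$. Fix an injective character $\iota:\kb^\times\to\mathbb{S}^1$. For a $\kb$-scheme $Z$, let $N_\iota(Z)\subset N(Z)$ be the closed subspace where $P$ restricts to $\iota$ on $\kb^\times$.

\subsection{The flow and the closed orbits}
Let $X$ be of finite type over $k$, and put $\Xb=X\otimes_k\kb$. We write $\Fr$ for the $q$-th power endomorphism of a $k$-scheme. The $\kb$-morphism $\Fr_X\otimes1$ is a universal homeomorphism, so it induces a homeomorphism of $N_\iota(\Xb)$. We denote both maps by $\varphi$. The space $N_\iota(\Xb)$ embeds in $N(X)$, and $\varphi$ is the restriction of $F_q$.

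\begin{defn}
The \emph{dynamical system of $X$} is the compact space
$$M_X=(N_\iota(\Xb)\times\R)/\big((\xi,t+\log q)\sim(\varphi\xi,t)\big),$$
on which $\R$ acts by translation. We denote by $\Lambda\{n\}$ the inverse image on $M_X$ of the local system of rank one on $\R/\log(q)\Z$ with monodromy $q^n$, oriented so that
\begin{equation}\label{wang}
R\Gamma(M_X,\Lambda\{n\})=\fib\big(q^{-n}\varphi^*-1\ \big|\ R\Gamma(N_\iota(\Xb),\Lambda)\big).
\end{equation}
\end{defn}

Call a closed orbit \emph{attracting} if all the points of some neighbourhood tend to it in forward time.

\begin{prop}\label{orbits}
The attracting closed orbits of $M_X$ correspond bijectively to the closed points of $X$. The orbit of $x$ has length $\log|\kappa(x)|$.
\end{prop}

\begin{proof}
Each closed point of $\Xb$ carries exactly one point of $N_\iota(\Xb)$. The points above a closed point $x\in X$ form one orbit of $\varphi$, of cardinality $[\kappa(x):k]$. Choose an affine neighbourhood $\Spec A$ of $x$ and generators $a_1,\dots,a_s$ of the ideal of $x$. The points with centre above $x$ form an open set, since its complement is $N_\iota(\overline{X-x})$. It is the subset of $N_\iota(A\otimes\kb)$ where $\lambda=\max|P(a_i)|$ is less than $1$. We have $\lambda\circ\varphi=\lambda^q$, and $\lambda^{-1}(0)$ is our orbit. By compactness the orbit is attracting.

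Now let $\xi$ be a point of period $m$, with leading term $P$ on $\Omega$, above a non-closed point $x\in X$. We have $P(a)^{q^m}=P(a)$ for $a\in\kappa(x)$. So $|P|$ is trivial on $\kappa(x)$, and hence on $\Omega$. Choose a function $a$ near $x$ whose image in $\kappa(x)$ is transcendental, and a homomorphism $\theta:\Omega^\times\to\R$ with $\theta(a)=1$. Then $Pe^{2\pi is\theta}$ defines a path $\xi_s$ through $\xi$. The value of $a$ at $\varphi^{mj}\xi_s$ is $P(a)e^{2\pi isq^{mj}}$. If the orbit were attracting, this sequence would converge for all small $s$. The fixed points of $z\mapsto z^{q^m}$ on the circle are repelling, so it would be eventually constant. This is false for irrational $s$.
\end{proof}

\subsection{Descent}
Consider the presheaf $\cC(Z)=R\Gamma(N_\iota(Z),\Lambda)$ on $\kb$-schemes. By Proposition \ref{topology} and continuity, the same formula gives its value on any $\kb$-algebra.

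\begin{prop}\label{descent}
The presheaf $\cC$ is a sheaf.
\end{prop}

\begin{proof}
We apply (H2). Let $Z'\to Z$ be proper and an isomorphism outside a closed subscheme $Y$, with preimage $Y'$. By the valuative criterion, $N_\iota(Z')-N_\iota(Y')\to N_\iota(Z)-N_\iota(Y)$ is bijective. It is also proper, so it is a homeomorphism. Comparing cohomology with compact supports, we see that $\cC$ takes the blow-up square to a cartesian square.

Clearly $\cC$ takes finite disjoint unions to products. Let $Z'\to Z$ be quasi-finite, flat and surjective, with \v{C}ech nerve $Z'_\bullet$. Fix $\xi=(z,\Omega,P)$ in $N_\iota(Z)$, and let $I$ be the set of lifts of $\Spec\cO_v\to Z$ to $Z'$. This set is finite. It is not empty: by flatness, a point in the closed fibre of $Z'\times_Z\Spec\cO_v$ is a specialization of an $\Omega$-point, and the image of its local ring in $\Omega$ dominates $\cO_v$, hence equals $\cO_v$. The fibre of $N_\iota(Z'_m)$ over $\xi$ is $I^{m+1}/\Sigma$, where $\Sigma$ is the stabilizer of $P$ in $\Aut(\Omega/\kappa(z))$.

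The group $\Sigma$ is a pro-$p$ group. Otherwise one of its closed subgroups has a quotient $\Z/\ell$ with $\ell\neq p$. Kummer theory then gives $\sigma\in\Sigma$ and $\alpha\in\Omega^\times$ with $\sigma\alpha=\zeta\alpha$, where $\zeta\ne1$ is a root of unity. Applying $P$ gives $\iota(\zeta)=1$, which is absurd.

So the fibre over $\xi$ is the quotient of the contractible simplicial set $I^{\bullet+1}$ by a finite group whose order is invertible in $\Lambda$. It has the $\Lambda$-cohomology of a point. By proper base change, the constant sheaf $\Lambda$ satisfies cohomological descent along $N_\iota(Z'_\bullet)\to N_\iota(Z)$.
\end{proof}

\subsection{The projection to the Berkovich space}
For any ring $A$, let $B(A)$ be the compact space of multiplicative ultrametric seminorms on $A$ bounded by $1$. Sending $v$ to its kernel $\fp_v$ defines a continuous map $B(A)\to\Spec A$. Let $\cG$ be the inverse image of $\cO^\times$ under this map. Let $\cU\subset\cG$ be the subsheaf of sections $u$ with $|u-1|<1$, and put $\cR=\cG/\cU$. The stalk of $\cR$ at $v$ is $\kappa(\fp_v)^\times/(1+\fm_v)$. These sheaves have pull-back maps for ring homomorphisms, and they are compatible with filtered colimits of rings. We set
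$$\Psi^m(A)=R\Gamma(B(A),\ext^m\cR_\Q),\qquad\cA^m=a\Psi^m.$$
By continuity, $\Psi^m$ commutes with filtered colimits. So do the similar presheaves that appear below.

\begin{lem}\label{interval}
Let $V$ be a valuation ring of finite rank. Then $B(V)$ is a compact interval or a point, and the following hold.

\emph{(i)} $R\Gamma(B(V),\ext^m\cG_\Q)=\ext^mV^\times_\Q$.

\emph{(ii)} $\Psi^m(V)$ is concentrated in degree $0$. For $m\le1$ it equals $\ext^mV^\times_\Q$.

\emph{(iii)} If $V$ is a $k$-algebra, then $\Fr$ acts on $\Psi^m(V)$ by $q^m$.
\end{lem}

\begin{proof}
Let $0=\fp_0\subset\dots\subset\fp_r$ be the primes of $V$. A seminorm with kernel $\fp_i$ has a valuation ring of rank at most one which contains $V/\fp_i$. So it is either trivial on $\kappa(\fp_i)$, or a positive power of the absolute value defined by $(V/\fp_i)_{\fp_{i+1}}$. When the exponent tends to $0$ or $\infty$, this power tends to the trivial seminorm with kernel $\fp_i$ or $\fp_{i+1}$. Thus $B(V)=[0,r]$, and the kernel is $\fp_i$ on $[i,i+1)$.

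Our sheaves $\cF$ are constant on the open edges $(i,i+1)$. Their cohomology is therefore that of the complex
$$\bigoplus_{i=0}^r\cF_i\longrightarrow\bigoplus_{i=0}^{r-1}\cF_{(i,i+1)}.$$
For $\cF=\ext^m\cG_\Q$ the maps $\cF_i\to\cF_{(i,i+1)}$ are bijective, so the complex reduces to $\cF_r$. This gives (i). For $\cF=\ext^m\cR_\Q$ these maps are surjective, so $H^1=0$. We also have $\cU_i=1+\fp_i$ and $\cU_{(i,i+1)}=1+\fp_{i+1}$, so $\cU$ has no cohomology. This gives (ii). Finally $\Fr$ fixes each vertex and acts by $q$ on $\cR_i=\kappa(\fp_i)^\times$. This gives (iii), as $H^0$ injects into $\bigoplus\cF_i$.
\end{proof}

In particular, the cohomology sheaves of $\cA^m$ vanish outside degree $0$. A unit $u$ on a $\kb$-scheme $Z$ defines a continuous map $P(u):N_\iota(Z)\to\mathbb{S}^1$. We write $[u]\in H^1(N_\iota(Z),\Z)$ for its class.

\begin{prop}\label{stalks}
\emph{(i)} For $d$ prime to $p$ there is a natural multiplicative isomorphism $R\Gamma(Z_{et},\Z/d)\simeq R\Gamma(N_\iota(Z),\Z/d)$.

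\emph{(ii)} The $m$-th cohomology sheaf of $\cC_\Q$ is isomorphic to $\cA^m$, in such a way that $[u_1]\cup\dots\cup[u_m]$ corresponds to $u_1\wedge\dots\wedge u_m$.
\end{prop}

\begin{proof}
For a $\kb$-algebra $A$, let $\rho:N_\iota(A)\to B(A)$ be the map $P\mapsto|P|$. A local section $u$ of $\cG$ gives a continuous function $P(u)/|P(u)|$, which equals $1$ if $u$ is a section of $\cU$. We get a natural map $\cR\to R^1\rho_*\Z$, and by cup product
\begin{equation}\label{cup}
\ext^m\cR_\Q\longrightarrow R^m\rho_*\Q.
\end{equation}
Let $A=V$ be a valuation ring of finite rank as in (H1). Its residue fields are algebraically closed, and $N_\iota(V)$ has the topology of pointwise convergence. The group $\cR_v$ is divisible, and its torsion subgroup is the image of the roots of unity. So $\rho^{-1}(v)$ is a coset of $\Hom(\cR_v\otimes\Q,\mathbb{S}^1)$ in $\Hom(\cR_v,\mathbb{S}^1)$. By \S\ref{compact} and proper base change, \eqref{cup} is an isomorphism and $R\rho_*\Z/d=\Z/d$.

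Since $B(V)$ is contractible, the unit map $\Z/d\to\cC/d$ is an isomorphism on stalks. Now (i) follows from Proposition \ref{descent} and (H4). For (ii), consider the natural maps
$$H^m(N_\iota(A),\Q)\longrightarrow H^0(B(A),R^m\rho_*\Q)\longleftarrow H^0\Psi^m(A)\longrightarrow\Psi^m(A).$$
For $A=V$ they are isomorphisms, by Lemma \ref{interval}(ii) and the Leray spectral sequence.
\end{proof}

\subsection{Contraction of the principal units}
The following result holds over any of the bases of \S\ref{htop}.

\begin{prop}\label{contract}
The map $\ext^m\cO^\times_\Q\to\cA^m$ is an $L$-equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{interval}(i), it is enough to show that $\ext^m\cG_\Q\to\ext^m\cR_\Q$ induces an $L$-equivalence on $R\Gamma(B(-),-)$. The kernel has a finite natural filtration with quotients $\ext^j\cU_\Q\otimes\ext^{m-j}\cR_\Q$, where $j\ge1$. Each quotient is a natural direct summand of $\cU\otimes\cF$, with $\cF=\cU_\Q^{\otimes(j-1)}\otimes\ext^{m-j}\cR_\Q$. So we must show that $L$ kills
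$$\Theta(A)=R\Gamma(B(A),\cU\otimes\cF).$$

Let $\widetilde\Z[-]$ be the reduced free abelian group on a pointed set. An abelian group $U$ has the standard functorial simplicial resolution whose term $Q_i(U)$ is obtained by applying $\widetilde\Z[-]$ to $U$ a total of $i+1$ times. Each $Q_i$ is a functor of the pointed set $U$, and it vanishes on a point. Apply this to the sheaf $\cU$, and put $\Theta_i(A)=R\Gamma(B(A),Q_i(\cU)\otimes\cF)$. An interval has finite cohomological dimension, so $\hocolim\Theta_i\to\Theta$ is an isomorphism on stalks. It remains to see that $\Sing\Theta_i=0$.

On $B(A[t])$ we have $|t|\le1$. Hence
$$u\longmapsto1+t(u-1)$$
is a map of sheaves of pointed sets, from the inverse image of the sheaf $\cU$ of $B(A)$ to the sheaf $\cU$ of $B(A[t])$. Together with the pull-back map of $\cF$, it gives a natural transformation $\Theta_i(A)\to\Theta_i(A[t])$. Its specialization at $t=1$ is the identity, and its specialization at $t=0$ is zero. The two specializations become homotopic after applying $\Sing$ \cite[Lemma 2.18]{MVW}.
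\end{proof}

\section{Comparison with Weil-\'etale cohomology}

\subsection{The cohomology of a leaf}
For $n\ge0$, the class $[t_1]\cup\dots\cup[t_n]$ on $\Gm^n$ defines a map $c_n:T(n)\otimes\Lambda\to\cC$ of presheaves over $\kb$.

\begin{thm}\label{leaf}
\emph{(i)} We have $L\cC=\Sing\cC$, and the $c_m$ induce an isomorphism
$$\bigoplus_{m\ge0}\Q(m)\simeq\Sing\cC_\Q.$$

\emph{(ii)} For every $n\in\Z$ there is an exact triangle of presheaves over $\kb$
$$\Lambda(n)\longrightarrow\Sing\cC\longrightarrow\bigoplus_{m\ge0,\ m\ne n}\Q(m).$$

\emph{(iii)} For $n\le1$ the first map factors through $\cC$. The cohomology sheaves of the cone of $\Lambda(n)\to\cC$ are the $\cA^m$ with $m\ge0$ and $m\ne n$, placed in degree $m$.
\end{thm}

\begin{proof}
(i) The presheaf $\cC\otimes\Q/\Z$ is $R\Gamma((-)_{et},\Q/\Lambda)$ by Proposition \ref{stalks}(i). It is an $\A^1$-invariant sheaf, so $\Sing$ does not change it. It also follows that $\cC_\Q$ is a sheaf, and so is $\Sing\cC_\Q$ by (H3). Hence $\Sing\cC$ is a sheaf, and it equals $L\cC$.

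On the $m$-th cohomology sheaves, the map $\bigoplus_m aT(m)_\Q\to\cC_\Q$ induces the composite
$$a\Q[\Gm^{\wedge m}]\longrightarrow a\ext^m\cO^\times_\Q\longrightarrow\cA^m,$$
by Proposition \ref{stalks}(ii). This is an $L$-equivalence by Lemma \ref{motivic}(iii) and Proposition \ref{contract}. By induction our map is an $L$-equivalence on the truncations $\tau_{\le m}$. We conclude by passing to the colimit.

(ii) For $n\ge0$ we take the map $Lc_n$. For $n<0$ we use $\iota$ to identify $\Lambda(n)$ with $(\Q/\Lambda)[-1]$, and take the composite $(\Q/\Lambda)[-1]\to a\Lambda\to\cC$. By (i), it is enough to show that the map is an isomorphism modulo each prime $\ell\ne p$, for then its cone is $\Q$-linear. For $n\le0$ this is Proposition \ref{stalks}(i).

For $n>0$ the reduction is a map $\mu_\ell^{\otimes n}\to\Z/\ell$ of constant sheaves, and we must show that it is not zero. It sends the symbol $\{t_1,\dots,t_n\}$ to $[t_1]\cup\dots\cup[t_n]$. By Proposition \ref{stalks}(i) and the K\"unneth formula in \'etale cohomology, it suffices to show that $[t]\ne0$ in $H^1(N_\iota(\Gm),\Z/\ell)$. This is the class of the covering of $N_\iota(\Gm)$ obtained by extracting an $\ell$-th root of $P(t)$. Since $\iota$ is injective, the substitution $t=s^\ell$ maps $N_\iota(\Gm)$ onto this covering. The space $N_\iota(\Gm)$ is connected, again by Proposition \ref{stalks}(i). So the covering is connected, hence non-trivial.

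(iii) The factorization is clear for $n\le0$. For $n=1$, the exponential sequence on $N_\iota(Z)$ gives a natural map
$$\cO^\times(Z)\longrightarrow C(N_\iota(Z),\mathbb{S}^1)\longrightarrow R\Gamma(N_\iota(Z),\Z)[1]$$
sending $u$ to $[u]$. By Lemma \ref{motivic}(i) it induces a map $\Lambda(1)\to\cC$ lifting $Lc_1$. In each case the cone is $\Q$-linear, as in (ii). We conclude by Proposition \ref{stalks}(ii) and Lemma \ref{interval}(ii).
\end{proof}

\subsection{The cohomology of the flow}
Let $X$ be smooth over $k$. If $E$ is a presheaf over $k$, let $\sigma$ be the automorphism of $E(\Xb)=\varinjlim_jE(X\otimes\F_{q^j})$ induced by the Frobenius of $\kb$. Every cohomology class is fixed by a power of $\sigma$. Weil-\'etale motivic cohomology \cite{Lic,Gei} is
$$R\Gamma(X_W,\Lambda(n))=\fib\big(\sigma^{-1}-1\ \big|\ \Lambda(n)(\Xb)\big).$$
It carries the cup product with a generator $e$ of $H^1(\sigma^\Z,\Z)$. On $M_X$ we write $e$ for the class of the projection to $\R/\log(q)\Z$.

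\begin{thm}\label{main}
For every smooth $k$-scheme $X$ and every $n\in\Z$ there is an isomorphism
$$R\Gamma(X_W,\Lambda(n))\simeq\hocolim_m\,R\Gamma(M_{X\times\Delta^m},\Lambda\{n\}).$$
It is natural in $X$ and compatible, up to sign, with $e$. If $n\le1$, then
$$R\Gamma(X_W,\Lambda(n))\simeq R\Gamma(M_X,\Lambda\{n\}).$$
\end{thm}

\begin{proof}
By \eqref{wang}, the homotopy colimit is the fibre of $q^{-n}\varphi^*\psi-1$ on $\Sing\cC(\Xb)$. Here $\varphi$ is the Frobenius of $X$, and $\psi$ is induced by that of $\Delta^\bullet$. Now $\psi$ is an endomorphism of the presheaf $\Sing\cC=L\cC$ which restricts to the identity on $\cC$. By the universal property of $L$, it is canonically homotopic to the identity. So the homotopy colimit is $\Phi(\Sing\cC)$, where $\Phi$ is the exact functor on presheaves over $\kb$ given by
$$\Phi(E)=\fib\big(q^{-n}\varphi^*-1\ \big|\ E(\Xb)\big).$$

Suppose that $E$ is defined over $k$. Then $\Fr$ induces an endomorphism of $E$, whose value on $\Xb$ is $\varphi^*\sigma$. On $\Lambda(m)$ this endomorphism is $q^m$. For $m<0$ this is clear. For $m\ge0$ it follows from Lemma \ref{motivic}(ii), since $\Fr$ multiplies the symbol by $q^m$. The endomorphism is also $q^m$ on $\cA^m$, by Lemma \ref{interval}(iii). So for $E=\Lambda(m)$, $\Q(m)$ or $\cA^m$ we have
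$$q^{-n}\varphi^*=q^{m-n}\sigma^{-1}\quad\text{on }E(\Xb).$$
For $m=n$ this shows that $\Phi(\Lambda(n))=R\Gamma(X_W,\Lambda(n))$. For $m\ne n$ it shows that $\Phi(\Q(m))=\Phi(\cA^m)=0$. Indeed the cohomology of $E(\Xb)$ is then a union of $\Q$-vector spaces on which $\sigma$ has finite order, and $q^{m-n}$ is not a root of unity.

Applying $\Phi$ to the triangle of Theorem \ref{leaf}(ii) gives the first isomorphism. It comes from an equivariant map of complexes with an action of $\Z$, so it respects $e$ up to sign. For $n\le1$, the functor $\Phi$ kills the cone of $\Lambda(n)\to\cC$, by Theorem \ref{leaf}(iii) and the hypercohomology spectral sequence. Since $\Phi(\cC)=R\Gamma(M_X,\Lambda\{n\})$, we get the second isomorphism.
\end{proof}

\begin{rem}
The homotopy colimit cannot be dropped for $n=2$. Take $X=\mathbb{P}^1-\{0,1,\infty\}$. Then $\Q(2)(\Xb)=0$, since the higher $K$-groups of $\kb$ are torsion. So $H^2(X_W,\Lambda(2))$ is torsion. But $[t]\cup[1-t]$ defines a class of infinite order in $H^2(M_X,\Lambda\{2\})$, because its image in $H^2(N_\iota(\overline{k(t)}),\Q)$ is $t\wedge(1-t)$.

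It is also necessary to invert $p$ when $n\ge1$. Indeed $\Fr_X$ induces a homeomorphism of $M_X$, and it acts on $R\Gamma(X_W,\Z(n))$ by $q^n$.
\end{rem}

\subsection{Special values}
Write $\mathbb{H}^i(X,n)$ for the cohomology of the homotopy colimit in Theorem \ref{main}. For $n\le1$ this is $H^i(M_X,\Lambda\{n\})$.

\begin{cor}
Let $X$ be smooth and projective over $k$.

\emph{(i)} For $n<0$ the groups $H^i(M_X,\Lambda\{n\})$ are finite and almost all zero, and
$$|\zeta(X,n)|=\prod_i|H^i(M_X,\Lambda\{n\})|^{(-1)^i}.$$

\emph{(ii)} Let $n\ge0$, and assume that the groups $H^i(X_W,\Z(n))$ are finitely generated. This always holds for $n=0$. Then the order $\rho$ of the pole of $\zeta(X,s)$ at $s=n$ is the rank of $\mathbb{H}^{2n}(X,n)$. Up to sign and a power of $p$,
$$\lim_{s\to n}(1-q^{n-s})^{\rho}\,\zeta(X,s)=\prod_i\big|H^i\big(\mathbb{H}^*(X,n),\cup e\big)\big|^{(-1)^i}.$$
\end{cor}

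\begin{proof}
(i) By Theorem \ref{main}, the groups are $\bigoplus_{\ell\ne p}H^{i-1}(X_{et},\Q_\ell/\Z_\ell(n))$. They are finite by the theorems of Deligne and Gabber \cite[Th\'eor\`eme 2]{CSS}, and so they equal $\bigoplus_{\ell\ne p}H^i(X_{et},\Z_\ell(n))$. The $\ell$-part of the alternating product of their orders is that of
$$\prod_i\det\big(1-q^{-n}\varphi^*\mid H^i(\Xb_{et},\Q_\ell)\big)^{(-1)^{i+1}}=\zeta(X,n).$$
Each determinant is an integer congruent to $1$ modulo $p$, and (i) follows.

(ii) Combine Theorem \ref{main} with the same formulas for Weil-\'etale cohomology, proved in \cite{Lic} for $n=0$ and in \cite[\S\S8--9]{Gei} in general.
\end{proof}

\section{Arithmetic schemes}

Let $X$ be of finite type over $\Z$. We now use all the Frobenius maps $F_r$.

\begin{defn}
Let $N^\infty(X)\subset N(X)$ be the subspace where $P$ is trivial on the roots of unity. It is closed, being defined by the equations $t_{T^r-1}=r$.
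\end{defn}

\begin{lem}\label{attractor}
The $F_r$ are injective, and $N^\infty(X)$ is the intersection of their images. They are homeomorphisms of $N^\infty(X)$, and $H^*(N^\infty(X),\Q)$ is obtained from $H^*(N(X),\Q)$ by inverting all the $F_r^*$.
\end{lem}

\begin{proof}
Injectivity holds because $\Omega^\times$ is divisible. If $P$ is trivial on $\mu_r$, then $P'(a)=P(a^{1/r})$ is well defined. It is a leading term, because each element of $1+\fm_v$ has an $r$-th root in $1+\fm_v$. So the image of $F_r$ consists of the $P$ which are trivial on $\mu_r$. If $P$ is trivial on all roots of unity, so is $P'$. Thus $N^\infty(X)$ is the inverse limit of $N(X)$ along the $F_r$, and the last assertion follows by continuity.
\end{proof}

Over $\Z$ we write $\Q(n)$ for the presheaf of Beilinson motivic cohomology. The group $H^i(X,\Q(n))$ is the weight $n$ part of $KH_{2n-i}(X)_\Q$, and $KH=K$ for regular schemes. The presheaf $\Q(n)$ is an $\A^1$-invariant sheaf, and $\Q(n)[2n]$ is a direct summand of $KH_\Q$. Over a perfect field it agrees with the sheaf of Lemma \ref{motivic}. For these facts see \cite[\S14 and \S16.1]{CD} and \cite{Cis}. The following proposition is proved in the appendix.

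\begin{prop}\label{overZ}
Over $\Z$, the map $T(n)_\Q[n]\to\ext^n\cO^\times_\Q$ and the map $T(n)_\Q\to\Q(n)$ defined by the symbol are $L$-equivalences.
\end{prop}

\begin{thm}\label{arith}
For every separated scheme $X$ of finite type over $\Z$ there is a natural isomorphism
$$\bigoplus_{n\ge0}R\Gamma(X,\Q(n))\simeq\hocolim_m\,R\Gamma(N^\infty(X\times\Delta^m),\Q),$$
and $F_r$ acts on the $n$-th summand by $r^n$. Consequently $H^i(X,\Q(n))$ is the largest quotient of $H^i(\hocolim_mR\Gamma(N(X\times\Delta^m),\Q))$ on which every $F_r$ acts by $r^n$.
\end{thm}

\begin{proof}
Put $\cC^\infty(X)=R\Gamma(N^\infty(X),\Q)$. The proof of Proposition \ref{descent} shows that $\cC^\infty$ is a sheaf. No information on $\Sigma$ is needed, since the order of any finite group is invertible in $\Q$.

For $V$ as in (H1), the fibre of $N^\infty(V)\to B(V)$ over $v$ is the group of characters of $\cR_v$ which kill the roots of unity. The torsion of $\cR_v$ is still the image of the roots of unity, because those of $\cO_v/\fm_v$ lift to the algebraically closed field $\kappa(\fp_v)$. So the fibre is $\Hom(\cR_v\otimes\Q,\mathbb{S}^1)$. The proof of Proposition \ref{stalks}(ii) now shows that the $n$-th cohomology sheaf of $\cC^\infty$ is $\cA^n$.

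The classes $[t_1]\cup\dots\cup[t_n]$ define a map $\bigoplus_nT(n)_\Q\to\cC^\infty$. It is an $L$-equivalence on each cohomology sheaf, by Propositions \ref{contract} and \ref{overZ}. As in Theorem \ref{leaf}(i), it is therefore an $L$-equivalence. We have $LT(n)_\Q=\Q(n)$ by Proposition \ref{overZ}, and $L\cC^\infty=\Sing\cC^\infty$ by (H3). This gives the isomorphism. Since $F_r^*[t]=r[t]$, the map $F_r^*$ multiplies the class defining the $n$-th summand by $r^n$.

Finally, a quotient on which each $F_r^*$ acts by $r^n$ is unchanged if we first invert the $F_r^*$. So the last assertion follows from Lemma \ref{attractor}.
\end{proof}

\begin{rem}
Both sides commute with filtered colimits of rings. For a field $K$, the weight $n$ part in degree $n$ is $K_n^M(K)_\Q$. In this sense $\A^1$-invariance supplies the Steinberg relation that is missing in \cite{KS}.

One would like to replace the cosimplicial space $N^\infty(X\times\Delta^\bullet)$ by a single space with the same cohomology. A space has no cohomology in negative degrees, so this would prove the Beilinson--Soul\'e conjecture that $H^i(X,\Q(n))=0$ for $i<0$.
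\end{rem}

\section{Appendix}

We prove Proposition \ref{overZ} by reduction to the case of a field. All presheaves are $\Q$-linear. Let $\cP$ be the smallest class of presheaves over $\Z$ which contains $\Q[Y]$ for every smooth affine $Y$, and which is stable under shifts, colimits and $L$-equivalences. It is stable under direct summands and tensor products.

\begin{lem}\label{conservative}
Let $E\in\cP$. If $L$ kills the restrictions of $E$ to $\Q$ and to every $\F_p$, then $LE=0$.
\end{lem}

\begin{proof}
Every valuation ring is a $\Z_{(p)}$-algebra for some $p$. By (H1) and (H3) we may therefore fix $p$ and work over $\Z_{(p)}$. Write $X_s=(X\otimes\F_p)_{red}$. For any presheaf $E$, define three presheaves by
$$\big(E_\eta(X),E'(X),E''(X)\big)=\begin{cases}(E(X),0,0)&\text{if }X_s=\emptyset,\\(0,E(X),E(X_s))&\text{otherwise.}\end{cases}$$
There is an exact triangle $E_\eta\to E\to E'$ and a map $E'\to E''$. The three functors commute with colimits and with $\Sing$. They preserve isomorphisms on stalks, because $(V/p)_{red}$ is either zero or a valuation ring as in (H1). By (H3) they preserve $L$-equivalences.

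We claim that $E'\to E''$ is an $L$-equivalence for $E\in\cP$. It suffices to treat $E=\Q[Y]$. Fix $X$, let $i:X_s\to X$ be the inclusion, and let $U$ be its complement. The gluing theorem of Morel and Voevodsky \cite[\S3, Theorem 2.21]{MV} says that
$$Y_X\sqcup_{Y_U}U\longrightarrow i_*(Y_{X_s})$$
is an $\A^1$-weak equivalence of Nisnevich sheaves on smooth $X$-schemes. Linearizing it and dividing by $\Q[U]$ gives the restriction of $E'\to E''$ to smooth $X$-schemes. The Nisnevich $\A^1$-localization is obtained by iterating Nisnevich sheafification and $\Sing$, so it commutes with this restriction. Hence the localization of the cone of $E'\to E''$ vanishes on every $X$. This proves the claim.

Under the hypothesis, $(LE)_\eta=(LE)''=0$. So $L$ kills $E_\eta$ and $E''$. By the claim it kills $E'$, and hence $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{overZ}]
Both maps are $L$-equivalences over $\Q$ and over $\F_p$, by Lemma \ref{motivic}. By Lemma \ref{conservative} it is enough to show that their sources and targets lie in $\cP$. This is clear for $T(n)_\Q$. The Breen--Deligne resolution \cite[Lecture IV]{Cond} resolves $\cO^\times$ by finite sums of presheaves $\Z[\Gm^j]$. So $\cO^\times_\Q$ lies in $\cP$, and so does the direct summand $\ext^n\cO^\times_\Q$ of its $n$-th tensor power.

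Connective $K$-theory of commutative rings is left Kan extended from smooth $\Z$-algebras, by a result of Bhatt and Lurie \cite[Appendix A]{EHKSY}. So its rationalization lies in $\cP$. It agrees with $KH$ on valuation rings \cite{KM}. By (H1), $KH_\Q$ lies in $\cP$, and therefore so does $\Q(n)$.
\end{proof}

\end{document}
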